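# A Direct Proof of the Complexity Bounds for the Plantinga-Vegter Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cucker, Ergür and Tonelli-Cueto proved average and smoothed complexity bounds, polynomial in the degree, for the interval and finite-precision versions of the Plantinga-Vegter algorithm. We give a short, self-contained proof of these bounds. It estimates the probability that a fixed box is subdivided and then sums a geometric series. Condition numbers and continuous amortization are not used, and the one small ball estimate we need is proved by a change of variables. The resulting bounds are smaller than the original ones by a factor of order $\sqrt N$, where $N$ is the number of coefficients of the input.

## 1 Introduction

A subdivision algorithm splits a box until every piece passes a test, and its cost is governed by the number of pieces. The algorithm of Plantinga and Vegter [15] meshes implicit curves and surfaces in this way. Burr, Gao and Tsigaridas [5] bounded its worst-case cost by a quantity exponential in the degree of the input polynomial. Cucker, Ergür and Tonelli-Cueto [7, 8] then showed that, in fixed dimension, the average and smoothed costs are polynomial in the degree.

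The proof in [8] passes through a local condition number. Lipschitz estimates and a regularity inequality bound the size of the boxes in terms of this number. The continuous amortization of Burr, Krahmer and Yap [6] turns those bounds into an integral. The Condition Number Theorem, a subgaussian tail bound and a small ball theorem quoted from [14, 16] then control the tail of the integrand. The later analyses [9, 17] follow the same scheme for tests based on other norms.

We prove the two main theorems of [8] by a shorter route. The boxes that can occur do not depend on the input, and the test on a box looks only at its midpoint. So we can ask directly how likely a given box is to be subdivided. A box of width $w$ is subdivided only if $n+1$ linear forms in the coefficients are all small, of order $w$. We show that this has probability $\mathcal O(w^{n+1/2})$. There are only $\mathcal O(w^{-n})$ boxes of width $w$, so the sum over all scales converges geometrically. This one sum gives the number of boxes, the arithmetic cost and the bit-cost, in both the average and the smoothed setting.

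Three remarks place the argument with respect to earlier work.

**(1)** Adding up splitting probabilities depth by depth is a standard way to analyze random tries and quadtrees; see, for instance, [13]. Here it removes all need to compare the polynomial at two different points. The only geometry left is one Gram determinant, which we compute from the kernel $(1+\langle x,y\rangle)^d$, as is usual for Kostlan polynomials [10]. It takes the place of the orthogonality property of the Weyl norm [4, Ch. 16] behind the Condition Number Theorem.

**(2)** Our small ball estimate, Lemma 6.1, is not new. It is due to Rudelson and Vershynin [16], and it follows with our constant from the sharper result of Livshyts, Paouris and Pivovarov [14]. We prove it in full, so that no part of the work is left to a citation. The proof combines Ball's approach to cube sections [1], on which [14] also builds, with Barthe's transport proof of the Brascamp-Lieb inequality [2, 3]. Treating the norm of the input by a union bound comes from [8, 11].

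**(3)** Our subject is the expected cost. The correctness of the algorithms, and the condition-based bounds for individual inputs, are separate results of [8]. We neither use nor reprove them.

### Outline

Section 2 describes the algorithms and Section 3 states the results. Section 4 expresses the tests through a matrix with Gram determinant one, and Section 5 accounts for rounding. Section 6 contains the probabilistic estimates and the count of boxes.

### Notation

Let $n,d\ge1$. The space $\mathcal P_{n,d}$ of real polynomials of degree at most $d$ in $n$ variables has dimension $N=\binom{n+d}{n}$. We write its elements as

$$f=\sum_{|\alpha|\le d}f_\alpha X^\alpha=\sum_{|\alpha|\le d}\binom d\alpha^{1/2}c_\alpha X^\alpha,\qquad \binom d\alpha=\frac{d!}{\alpha_1!\cdots\alpha_n!\,(d-|\alpha|)!}.$$

We call $c=(c_\alpha)\in\mathbb R^N$ the *Weyl coordinates* of $f$. The *Weyl norm* $\|f\|$ is the Euclidean norm $\|c\|$. The gradient of $f$ is $\partial f$.

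Boxes are axis-parallel cubes. Fraktur letters denote random objects, $\log$ is in base 2, and the constants implied by $\mathcal O$ in our theorems and proofs are absolute.

## 2 The Plantinga-Vegter (Subdivision) Algorithm

The input is a nonzero $f\in\mathcal P_{n,d}$ and a number $a>0$. Starting with $[-a,a]^n$, the algorithm tests each box. It either accepts the box or subdivides it into $2^n$ equal boxes, which are tested in turn. The accepted boxes form the *final subdivision*.

For a box $B$ with midpoint $x$ and width $w$, put

$$r=\sqrt{1+\|x\|^2},\qquad \widehat f(x)=\frac{f(x)}{\|f\|\,r^{d-1}},\qquad \widehat{\partial f}(x)=\frac{\partial f(x)}{d\,\|f\|\,r^{d-2}}.$$

The two versions defined in [8, §2] differ in their tests.

### 2.1 Interval level: Algorithm PV-Interval

This version uses exact arithmetic and accepts $B$ when

$$|\widehat f(x)|>(1+\sqrt d)\sqrt n\,w\quad\text{or}\quad\|\widehat{\partial f}(x)\|>\sqrt2\,(1+\sqrt{d-1})\,n\,w. \tag{2.1}$$

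### 2.2 Effective level: Algorithm PV-Effective

This version assumes $a\ge1$ and accepts $B$ when

$$|\widehat f(x)|>4\sqrt{dn}\,w\quad\text{or}\quad\|\widehat{\partial f}(x)\|>6\sqrt d\,n\,w, \tag{2.2}$$

with both sides computed in floating-point arithmetic with

$$\mathbf m_B=7+\lceil\log\sqrt{dn}\rceil+\lceil\max\{\log a,\log(a/w)\}\rceil$$

significant digits. The round-off unit $\mathbf u=2^{1-\mathbf m_B}$ therefore satisfies

$$\mathbf u\le\frac{w}{64\sqrt{dn}\,a}. \tag{2.3}$$

The model of computation is that of [8]. Reading a datum (a coefficient $f_\alpha$, a coordinate of $x$, the width, or an integer constant) introduces a factor $1+\delta$ with $|\delta|\le\mathbf u$. So does each arithmetic operation or square root. Each of these steps, and each comparison, costs $\mathcal O(\mathbf m_B^2)$ bit operations. The cost of handling exponents is ignored.

The order of evaluation is that of [8, Appendix A]. Monomials are computed by multiplication, sums along balanced binary trees, and norms as square roots of sums of squares. The numerators and denominators of $|\widehat f(x)|$ and $\|\widehat{\partial f}(x)\|$ are computed separately and then divided.

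In both versions a test takes $\mathcal O(dN)$ arithmetic operations. Indeed, the table of all $x^\alpha$ takes at most $dN$ multiplications, and each monomial of $f$ contributes to at most $d$ partial derivatives.

## 3 Main results

### 3.1 Randomness Model

A real random variable $\mathfrak x$ has *$\Psi_2$-norm at most $K$* if $(\mathbb E|\mathfrak x|^p)^{1/p}\le K\sqrt p$ for all $p\ge1$. It is *anti-concentrated with constant $\rho$* if $\mathbb P(|\mathfrak x-t|\le\varepsilon)\le\rho\varepsilon$ for all $t\in\mathbb R$ and $\varepsilon>0$.

**Definition 3.1** ([7, 8]). A random polynomial in $\mathcal P_{n,d}$ is *dobro* with parameters $K$ and $\rho$ if its Weyl coordinates are independent, centered, of $\Psi_2$-norm at most $K$, and anti-concentrated with constant $\rho$.

We treat two kinds of random input $\mathfrak f$ together, attaching a number $\mu$ to each.

* **(A)** *Average case.* The input $\mathfrak f$ is dobro with parameters $K$ and $\rho$. We put $\mu=K\rho\sqrt N$.
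* **(S)** *Smoothed case.* The input is $\mathfrak f=f+\sigma\|f\|\mathfrak g$, where $f\in\mathcal P_{n,d}$ is nonzero, $\sigma>0$, and $\mathfrak g$ is dobro with parameters $K\ge1$ and $\rho$. We put $\mu=K\rho\sqrt N\,(1+1/\sigma)$.

A coordinate $\mathfrak x$ of a dobro polynomial satisfies $K\ge\mathbb E|\mathfrak x|\ge\int_0^{1/\rho}(1-\rho t)\,dt=1/(2\rho)$. Since $N\ge2$, in both cases

$$\mu\ge1/\sqrt2. \tag{3.1}$$

### 3.2 Complexity at the interval and effective levels

Throughout, $\gamma=2$ for PV-Interval and $\gamma=13$ for PV-Effective.

**Theorem 3.2.** *Let $\mathfrak f$ be as in* (A) *or* (S), *and let*

$$T=9\gamma\,d\,n^2\max\{1,a\}\,\mu.$$

*On input $(\mathfrak f,a)$ both algorithms halt almost surely, and:*

1. *the expected number of boxes in the final subdivision is at most $10(2^n-1)T^n$;*
2. *the expected number of arithmetic operations is $\mathcal O(dN\,2^nT^n)$;*
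3. *the expected bit-cost of PV-Effective is $\mathcal O(dN\,2^nT^n\log^2T)$.*

This implies the two main theorems of [8, §3.2], with their constants.

**Corollary 3.3.** *Let $M=d^nN^{\frac{n+1}2}\max\{1,a^n\}(K\rho)^{n+1}$ in case* (A), *and let $M$ be this quantity times $(1+1/\sigma)^{n+1}$ in case* (S). *Put*

$$C=2^{12n\log n+8}\ \text{ for PV-Interval},\qquad C=2^{15n\log n+12}\ \text{ for PV-Effective}.$$

*The expected number of boxes in the final subdivision is at most $CM$, and the expected number of arithmetic operations is $\mathcal O(dN\,CM)$. The expected bit-cost of PV-Effective is $\mathcal O(dN\,CM\log^2(dna))$.*

Here $\log(dna)$ must be read as $\max\{1,\log(dna)\}$, since it vanishes for $d=n=a=1$.

**Remark 3.4.** Theorem 3.2 has $\mu^n$ where Corollary 3.3 has $\mu^{n+1}$. For plane curves, with $a$, $K\rho$ and $\sigma$ fixed, it gives $\mathcal O(d^4)$ boxes, $\mathcal O(d^7)$ arithmetic operations and $\mathcal O(d^7\log^2d)$ bit operations. The last two are the orders announced in the introduction of [8]. The bounds of Corollary 3.3 are larger by a factor of order $d$.

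## 4 Geometric framework

For $x\in\mathbb R^n$, let $L_x$ be the $(n+1)\times N$ matrix that acts on the Weyl coordinates $c$ of $f$ by

$$L_xc=r^{1-d}\left(f(x),\ \partial f(x)/\sqrt d\right).$$

**Lemma 4.1.** *We have $\det(L_xL_x^{\mathrm T})=1$. The first row of $L_x$ has norm $r$, and the other rows have norm at most $\sqrt d$.*

*Proof.* Let $v(x)=\big(\binom d\alpha^{1/2}x^\alpha\big)_\alpha$. The rows of $L_x$ are $r^{1-d}v(x)$ and $r^{1-d}\partial_iv(x)/\sqrt d$. By the multinomial theorem, $\langle v(x),v(y)\rangle=(1+\langle x,y\rangle)^d$. Differentiating this in $x_i$ and $y_j$ and setting $y=x$ gives

$$L_xL_x^{\mathrm T}=\begin{pmatrix}r^2&\sqrt d\,x^{\mathrm T}\\ \sqrt d\,x& I+(d-1)\,xx^{\mathrm T}/r^2\end{pmatrix}.$$

The diagonal gives the norms of the rows. The Schur complement of the entry $r^2$ is $I-xx^{\mathrm T}/r^2$, whose determinant is $1-\|x\|^2/r^2=r^{-2}$. ∎

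The next proposition is all we need to know about the tests.

**Proposition 4.2.** *If either algorithm subdivides a box with midpoint $x$ and width $w\le1/(dn)$, then*

$$\|L_xc\|_\infty\le\gamma\,dnw\,\|c\|.$$

*Proof for PV-Interval.* Since $r\ge1$, any $z_0\in\mathbb R$ and $z\in\mathbb R^n$ satisfy

$$\left\|r^{1-d}\left(z_0,z/\sqrt d\right)\right\|_\infty\le\sqrt d\,\|c\|\,\max\left\{\frac{|z_0|}{\|f\|\,r^{d-1}},\ \frac{\|z\|}{d\,\|f\|\,r^{d-2}}\right\}. \tag{4.1}$$

Take $z_0=f(x)$ and $z=\partial f(x)$. Both thresholds in (2.1) are at most $2\sqrt d\,nw$. So if the box is subdivided, the maximum is at most $2\sqrt d\,nw$. ∎

## 5 Error analysis of the effective version

Cancellation can occur only in the sums defining $f(x)$ and $\partial f(x)$. All other rounding errors are relative, and it is enough to count them, as in [12, Ch. 3].

*Proof of Proposition 4.2 for PV-Effective.* Put $\nu=dn$. By (2.3) and $w\le1/\nu$, we have $\mathbf u\le1/(64\nu)$.

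Write $[\ell]$ for any factor between $(1-\mathbf u)^\ell$ and $(1-\mathbf u)^{-\ell}$. One rounding contributes $[1]$, and the counts add in products and quotients. A balanced sum of $m$ terms has depth $\lceil\log m\rceil$. This is at most $n$ when $m\le n+1$, and at most $\nu$ when $m\le N$, because $N\le(n+1)^d\le2^\nu$. If the entries of a vector carry factors $[\ell]$, its computed norm carries a factor $[\ell+\lceil\log m\rceil+2]$.

Let $z_0$ and $z$ be the computed values of $f(x)$ and $\partial f(x)$. Each term $f_\alpha x^\alpha$ or $\alpha_if_\alpha x^{\alpha-e_i}$ undergoes at most $2d+1$ roundings when it is formed, and at most $\nu$ more in the summation. As $2d+1+\nu\le4\nu$, we get

$$r^{1-d}\left(z_0,z/\sqrt d\right)=\widetilde Lc,$$

where each entry of $\widetilde L$ is the corresponding entry of $L_x$ times a factor $[4\nu]$. Such a factor differs from 1 by at most $8\nu\mathbf u$. By Lemma 4.1 and $r^2\le1+na^2$, the rows of $L_x$ have norm at most $\sqrt{2\nu}\,a$. The Cauchy-Schwarz inequality and (2.3) now give

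$$\|\widetilde Lc-L_xc\|_\infty\le8\nu\mathbf u\sqrt{2\nu}\,a\,\|c\|\le\nu w\|c\|. \tag{5.1}$$

Given $z_0$ and $z$, the rest of either comparison in (2.2) contributes at most the following factors.

| Step | Factor |
|---|---|
| $\lVert f\rVert$, the norm of the vector $\big(f_\alpha/\binom d\alpha^{1/2}\big)$, whose entries carry $[4]$ | $[\nu+6]$ |
| $r^{d-1}$ or $r^{d-2}$, where $r$ carries $[n+3]$ | $[d(n+4)]$ |
| $\lVert z\rVert$ | $[n+2]$ |
| forming the denominator and dividing | $[4]$ |
| the threshold | $[8]$ |

The counts add up to $2\nu+4d+n+20\le27\nu$, and $(1-\mathbf u)^{27\nu}\ge1-27/64>1/2$. So if both comparisons fail, the maximum in (4.1) is at most $2\cdot6\sqrt d\,nw$. Hence $\|\widetilde Lc\|_\infty\le12\nu w\|c\|$, and adding (5.1) proves the claim. ∎

## 6 Probabilistic analyses

### 6.1 A small ball estimate

**Lemma 6.1** ([14, 16]). *Let $\mathfrak x\in\mathbb R^N$ have independent coordinates, each anti-concentrated with constant $\rho$. Let $A$ be a $k\times N$ matrix with $\det(AA^{\mathrm T})=1$. Then, for all $\varepsilon>0$,*

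$$\mathbb P(\|A\mathfrak x\|_\infty\le\varepsilon)\le(\sqrt e\,\rho\,\varepsilon)^k.$$

*Proof.* We may assume that each $\mathfrak x_j$ has a continuous positive density $p_j$, and then $p_j\le\rho/2$. Indeed, adding independent Gaussians of variance $\delta$ to the coordinates preserves the hypotheses. The general case follows from Fatou's lemma, by applying the bound with $\varepsilon'>\varepsilon$ and letting first $\delta\to0$ and then $\varepsilon'\to\varepsilon$.

Define increasing $C^1$ functions $\tau_j$ by $\int_{-\infty}^{\tau_j(t)}e^{-\pi s^2}ds=\int_{-\infty}^tp_j(s)\,ds$. Then $p_j=e^{-\pi\tau_j^2}\,\tau_j'$.

Let $V$ be an $(N-k)\times N$ matrix whose rows are an orthonormal basis of $\ker A$. For each set $I$ of $N-k$ columns, let $\lambda_I=(\det V_I)^2$, and put $b_j=\sum_{I\ni j}\lambda_I$. The Cauchy-Binet formula gives $\sum_I\lambda_I=1$. Therefore

$$0\le b_j\le1,\qquad\sum_j(1-b_j)=k.$$

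We use the conventions that $0^0=1$ and that an empty determinant is 1. Consider the maps from $\mathbb R^N$ to itself given by

$$\Theta(y)=\big(\sqrt{b_j}\,\tau_j(y_j)\big)_j,\qquad\Psi(y)=\big(Ay,\ V\Theta(y)\big).$$

*The map $\Psi$ is injective.* If $\Psi(y)=\Psi(y')$, then $y-y'=V^{\mathrm T}\xi$ for some $\xi$, and

$$\langle\Theta(y)-\Theta(y'),\,y-y'\rangle=\langle V\Theta(y)-V\Theta(y'),\,\xi\rangle=0.$$

Since the $\tau_j$ are strictly increasing, $y_j=y_j'$ whenever $b_j>0$. If $b_j=0$, the $j$th column of $V$ lies in no basis of columns. It is thus zero, and again $y_j=y_j'$.

*Its Jacobian is large.* Let $\Delta$ be the diagonal matrix with entries $\Delta_j=\sqrt{b_j}\,\tau_j'(y_j)$. Then

$$\mathrm D_y\Psi\cdot\begin{pmatrix}A^{\mathrm T}&V^{\mathrm T}\end{pmatrix}=\begin{pmatrix}AA^{\mathrm T}&0\\ *&V\Delta V^{\mathrm T}\end{pmatrix}.$$

The same identity with the identity matrix in place of $\Delta$ shows that $\det(A^{\mathrm T}\ V^{\mathrm T})=\pm1$. By Cauchy-Binet, the weighted inequality of arithmetic and geometric means, and $b^b\ge e^{b-1}$,

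$$|\det\mathrm D_y\Psi|=\sum_I\lambda_I\prod_{j\in I}\Delta_j\ge\prod_j\Delta_j^{b_j}\ge e^{-k/2}\prod_j\tau_j'(y_j)^{b_j}>0.$$

*Conclusion.* Using $p_j\le(\rho/2)^{1-b_j}p_j^{b_j}$ and $\|V\Theta\|\le\|\Theta\|$, we bound the density of $\mathfrak x$ by

$$\prod_jp_j(y_j)\le\left(\frac\rho2\right)^ke^{-\pi\|\Theta(y)\|^2}\prod_j\tau_j'(y_j)^{b_j}\le\left(\frac{\sqrt e\,\rho}2\right)^ke^{-\pi\|V\Theta(y)\|^2}\,|\det\mathrm D_y\Psi|.$$

Integrate over $\{y:\|Ay\|_\infty\le\varepsilon\}$, which $\Psi$ maps into $[-\varepsilon,\varepsilon]^k\times\mathbb R^{N-k}$. After the change of variables, the first $k$ coordinates contribute at most $(2\varepsilon)^k$ and the Gaussian integrates to 1. ∎

### 6.2 The probability of subdividing a box

**Proposition 6.2.** *Let $\mathfrak c$ be the Weyl coordinates of $\mathfrak f$, in case* (A) *or* (S). *For all $x\in\mathbb R^n$ and $\varepsilon>0$,*

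$$\mathbb P\big(\|L_x\mathfrak c\|_\infty\le\varepsilon\|\mathfrak c\|\big)\le2\left(\tfrac92\,n\mu\varepsilon\right)^{n+\frac12}.$$

*Proof.* Let $k=n+1$ and $q=k(2k-1)\le6n^2$. By Minkowski's inequality in $L^{q/2}$, applied to the sum of the squares of the coordinates, a dobro polynomial $\mathfrak g$ satisfies $(\mathbb E\|\mathfrak g\|^q)^{1/q}\le K\sqrt{qN}$. Put

$$\begin{aligned}
R&=K\sqrt{qN},&\rho'&=\rho&&\text{in case (A)},\\
R&=(1+\sigma)\|f\|K\sqrt{qN},&\rho'&=\rho/(\sigma\|f\|)&&\text{in case (S)}.
\end{aligned}$$

In both cases $\mathbb E\|\mathfrak c\|^q\le R^q$; in case (S) this uses the triangle inequality and $K\ge1$. Also in both cases, the coordinates of $\mathfrak c$ are independent and anti-concentrated with constant $\rho'$, and $\rho'R=\sqrt q\,\mu$.

Let $s=\sqrt e\,\rho'R\,\varepsilon$, so that $s\le\sqrt{6e}\,n\mu\varepsilon\le\frac92n\mu\varepsilon$. For every $t>0$, Markov's inequality and Lemmas 4.1 and 6.1 bound the probability in question by

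$$\mathbb P(\|\mathfrak c\|>t)+\mathbb P(\|L_x\mathfrak c\|_\infty\le\varepsilon t)\le(R/t)^q+(st/R)^k.$$

For $t=Rs^{-1/(2k)}$, both terms equal $s^{k-1/2}$. ∎

### 6.3 Average and Smoothed Complexity Analysis

*Proof of Theorem 3.2.* Whatever the input, a box of depth $j$ is one of $2^{nj}$ fixed boxes of width $2a\,2^{-j}$. Let $S_j$ be the expected number of these that get subdivided, and let $J=\lceil\log T\rceil$. By (3.1), $T\ge12\,dn^2\max\{1,a\}$.

For $j<J$ we use the trivial bound

$$S_j\le2^{nj}\le T^n\,2^{-(J-1-j)}. \tag{6.1}$$

For $j\ge J$ the width $w$ is at most $2a/T\le1/(dn)$. We apply Proposition 4.2, and then Proposition 6.2 with $\varepsilon=\gamma dnw$. Since $\frac92n\mu\varepsilon\le T/2^j$,

$$S_j\le2^{nj}\cdot2\,(T/2^j)^{n+\frac12}\le2\,T^n\,2^{-(j-J)/2}. \tag{6.2}$$

Summing the two geometric series,

$$\sum_{j\ge0}S_j\le\left(2+\frac2{1-2^{-1/2}}\right)T^n\le9\,T^n.$$

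In particular, the algorithm halts almost surely.

Each subdivision increases the number of boxes by $2^n-1$. So the final subdivision has expected size at most $1+9(2^n-1)T^n\le10(2^n-1)T^n$, which is claim 1.

Each subdivision leads to $2^n$ tests, of $\mathcal O(dN)$ operations each. This gives claim 2.

Finally, PV-Effective tests the initial box with at most $9+J$ digits, and the children of a box of depth $j$ with at most $9+J+j$ digits. By (6.1) and (6.2), its expected bit-cost is

$$\mathcal O\Big(dN\Big(J^2+2^n\sum_{j\ge0}(J+j)^2S_j\Big)\Big)=\mathcal O\big(dN\,2^nT^nJ^2\big),$$

which is claim 3. ∎

*Proof of Corollary 3.3.* We first check that

$$10(2^n-1)(9\gamma n^2)^n\le C/\sqrt2.$$

For $n=1$ this says $180\le2^{15/2}$ and $1170\le2^{23/2}$, and both hold. For $n\ge2$ we have $18\gamma\le2^{10}\le n^{10}$, so the left-hand side is at most $10\,n^{12n}$.

Since $M=d^n\max\{1,a^n\}\mu^{n+1}$, it follows from this and (3.1) that

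$$10(2^n-1)T^n\le\frac{CM}{\sqrt2\,\mu}\le CM.$$

This gives the bounds on boxes and arithmetic operations. For the bit-cost, the spare factor $\mu$ absorbs the logarithm. Indeed, $\log T=\mathcal O\big(\max\{1,\log(dna)\}\log(4\mu)\big)$, and $\log^2(4\mu)=\mathcal O(\mu)$ by (3.1). ∎

**Remark 6.3.** The proof never uses that the coordinates are centered. Of the subgaussian hypothesis, it uses only the moments of orders $1$ and $(n+1)(2n+1)$.
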